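\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\Ktop{K^0_{\mathrm{top}}}
\def\pt{\mathrm{pt}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}

\title{Spherical objects with vanishing Mukai vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Mukai vector of a spherical object can be zero, which answers a question of D.~Huybrechts. We give examples on Calabi--Yau varieties of every dimension $N\geq 7$ with $N\equiv 3 \pmod 4$, and their classes vanish in topological $K$-theory. Except possibly for $N=3$, these are the only dimensions in which such examples exist.
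\end{abstract}

\maketitle

\section{Introduction}

In \cite{ST}, P.~Seidel and R.~Thomas introduce spherical objects in the derived category of a smooth projective variety, as mirror images of Lagrangian spheres. A spherical object $E$ defines an autoequivalence $T_E$, which acts on cohomology by the Picard--Lefschetz formula. The role of the vanishing cycle is played by the Mukai vector of $E$.

In even dimension $\chi(E,E)=2$, so this vector is nonzero. In odd dimension $\chi(E,E)=0$ and no such conclusion can be drawn. D.~Huybrechts points this out in his book, noting the lack of examples and the analogy with homologically trivial Lagrangian spheres.

\begin{question}[Huybrechts {\cite[\S 8.2]{H}}]\label{question}
Can a spherical object on a smooth projective variety of odd dimension have Mukai vector zero?
\end{question}

\noindent The usual sources of spherical objects give nothing here. A nonzero sheaf has nonzero Mukai vector. So does its image under any equivalence, and so does any object which is semistable for a numerical stability condition. On the symplectic side, the corresponding problem for Calabi--Yau threefolds appears in the work of I.~Smith and Thomas \cite{SmT}. Non-vanishing theorems were proved by Seidel for Milnor fibres of type $A$ \cite{Se}, and by Seidel and J.~Solomon \cite{SS} and Y.~Li \cite{Li} for classes of Liouville manifolds admitting a dilation or a variant of one. We show that the answer to Question~\ref{question} is yes.

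\begin{introtheorem}\label{intro:main}
Let $N\geq 7$ and $N\equiv 3\pmod 4$. There is a Calabi--Yau variety $X$ of dimension $N$ with the following property. For every $k\in\Z$, some spherical object of $\Db(X)$ has class $k[\pt]$ in $\Ktop(X)$. In particular, $X$ carries a spherical object with Mukai vector zero.
\end{introtheorem}

For $k=0$ the object is not semistable for any numerical stability condition, and no equivalence takes it to a shifted sheaf. Its twist acts as the identity on cohomology. The variety $X$ is an explicit complete intersection in a smooth toric variety.

The congruence on $N$ is necessary. This is a consequence of the mod $2$ index of M.~Atiyah and I.~Singer \cite{At,AS}, and we obtain the following statement.

\begin{introtheorem}\label{intro:sharp}
Let $N\neq 3$ be a positive integer. There is a Calabi--Yau variety of dimension $N$ carrying a spherical object of class zero in topological $K$-theory if and only if $N\equiv 3\pmod 4$.
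\end{introtheorem}

\noindent We do not decide the case $N=3$. Remark~\ref{rem:three} explains why the construction fails there.

Our objects are supported on a fibre $V$ of a morphism $X\to\P^1$. Huybrechts and Thomas \cite{HT} proved that a $\P^n$-object on $V$ which does not deform sideways becomes spherical on $X$. We combine their result with the following observation.

\begin{introtheorem}\label{intro:fibre}
Let $X$ be a Calabi--Yau variety of dimension $2n+1\geq 5$, and let $j:V\to X$ be a smooth connected fibre of a morphism onto a smooth curve. Let $E\in\Db(V)$ satisfy $\Ext^*(E,E)\cong H^*(\P^n,\C)$ as graded vector spaces. If $j_*E$ is spherical, then so is $j_*\Phi(E)$ for every composition $\Phi$ of spherical twists of $\Db(V)$.
\end{introtheorem}

The twists of $V$ need not extend to $X$, so they need not preserve the kernel of $j_*$ on $K$-theory. We construct an example in which they generate a large group of isometries, and use it to move the class of a subvariety $\P^n\subset V$ into that kernel. The lattice theory is a variant of W.~Ebeling's work on monodromy groups \cite{Eb}. It is developed in Section~\ref{sec:twists}, together with Theorem~\ref{intro:fibre}. The example occupies Section~\ref{sec:example}, and Theorems~\ref{intro:main} and~\ref{intro:sharp} are proved in Section~\ref{sec:proofs}.

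\section{Notation and background}

Varieties are defined over $\C$. A \emph{Calabi--Yau variety} is a smooth connected projective variety $X$ with $\omega_X\cong\O_X$ and $H^i(X,\O_X)=0$ for $0<i<\dim X$. We write $\Db(X)$ for the bounded derived category of coherent sheaves, and all functors are derived.

For $X$ smooth and projective, $K(X)$ denotes the Grothendieck group \emph{modulo the kernel of the Chern character} to $H^*(X,\Q)$. It is free of finite rank. Products, duals, pullbacks and, by Grothendieck--Riemann--Roch, pushforwards are defined on it. The Mukai vector $\ch(E)\sqrt{\operatorname{td}(X)}$ vanishes exactly when $[E]=0$ in $K(X)$. If $H^*(X,\Z)$ is torsion free, then the Chern character is injective on $\Ktop(X)$, so equalities in $K(X)$ also hold in $\Ktop(X)$. The class of a skyscraper sheaf is written $[\pt]$.

\begin{definition}
An object $E\in\Db(X)$ is \emph{spherical} if $E\otimes\omega_X\cong E$ and $\Ext^*(E,E)\cong\C\oplus\C[-\dim X]$. It is \emph{exceptional} if $\Ext^*(E,E)\cong\C$.
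\end{definition}

\noindent The twist $T_E$ along a spherical object is an autoequivalence \cite{ST}, and it acts on $K(X)$ by
\begin{equation}\label{eq:twist}
z\longmapsto z-\chi([E],z)\,[E].
\end{equation}
We obtain spherical objects from the following standard fact \cite[Proposition 3.15]{ST}.

\begin{lemma}\label{lem:restrict}
Let $V$ be a smooth anticanonical divisor in a smooth projective variety $Y$ of dimension at least two. If $E\in\Db(Y)$ is exceptional, then $E|_V$ is spherical.
\end{lemma}

\noindent Indeed, $\mathrm{RHom}(E|_V,E|_V)$ is the cone of a map from $\mathrm{RHom}(E,E\otimes\omega_Y)=\C[-\dim Y]$ to $\mathrm{RHom}(E,E)=\C$. For a smooth subvariety $Z\subset X$ we also use the local-to-global spectral sequence
\begin{equation}\label{eq:localglobal}
H^p(Z,\textstyle\bigwedge^q N_{Z/X})\Longrightarrow \Ext^{p+q}_X(\O_Z,\O_Z).
\end{equation}

A \emph{lattice} is a free abelian group $L$ of finite rank with an integral symmetric bilinear form, possibly degenerate. A \emph{root} is a vector $\delta$ with $\delta^2=2$, and its reflection is $s_\delta(z)=z-(z,\delta)\delta$. A \emph{hyperbolic plane} $\langle e,f\rangle$ is a sublattice with $e^2=f^2=0$ and $(e,f)=1$. If $e^2=(e,a)=0$ and $a^2$ is even, the \emph{Eichler transvection} is the isometry
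\[
t(e,a):\ z\longmapsto z+(z,e)a-(z,a)e-\tfrac12a^2(z,e)e .
\]
It is additive in $a$, and $t(e,e)=\mathrm{id}$. For an isometry $\gamma$ and a root $\delta\perp e$ one has
\begin{equation}\label{eq:eichler}
\gamma\, t(e,a)\,\gamma^{-1}=t(\gamma e,\gamma a),\qquad t(e,\delta)=s_\delta s_{\delta+e};
\end{equation}
see \cite[\S3.1]{GHS}. Finally, we need a splitting theorem of V.~Nikulin.

\begin{proposition}[{\cite[Corollary 1.13.5]{Ni}}]\label{prop:nikulin}
An even, nondegenerate, indefinite lattice of rank $r$ contains a hyperbolic plane if its discriminant group is generated by $r-3$ elements.
\end{proposition}

\section{Fibrewise twists and reflection groups}\label{sec:twists}

We first show that twisting inside a fibre preserves the property of being spherical in the total space.

\begin{proof}[Proof of Theorem~\ref{intro:fibre}]
By adjunction $\omega_V$ is trivial. Let $\kappa\in H^1(V,T_V)$ be the Kodaira--Spencer class. For $E'\in\Db(V)$, let $u(E')\in\Ext^2(E',E')$ be the contraction of $\kappa$ with the Atiyah class of $E'$. By \cite[Proposition 3.1]{HT} there is an exact triangle
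\[
E'[1]\longrightarrow j^*j_*E'\longrightarrow E'\xrightarrow{\,u(E')\,}E'[2].
\]
Adjunction gives exact sequences
\begin{multline*}
\Ext^{i-2}(E',E')\xrightarrow{u(E')}\Ext^{i}(E',E')\to\Ext^i(j_*E',j_*E')\\
\to\Ext^{i-1}(E',E')\xrightarrow{u(E')}\Ext^{i+1}(E',E').
\end{multline*}
Suppose that $\Ext^*(E',E')\cong H^*(\P^n,\C)$ as graded vector spaces. As in \cite[Proposition 1.4]{HT}, it follows that $j_*E'$ is spherical if and only if $u(E')^n\neq0$. Since $E'$ is simple, Serre duality shows that the trace $\Ext^{2n}(E',E')\to H^{2n}(V,\O_V)$ is an isomorphism. So the condition becomes
\[
\nu(E'):=\operatorname{tr}\big(u(E')^n\big)\neq0 .
\]

For an arbitrary object $E'$, the trace of the $n$-th power of the Atiyah class is a universal multiple of $\ch_n(E')\in H^n(V,\Omega^n_V)$. Hence $\nu(E')$ is a universal multiple of the contraction of $\ch_n(E')$ with $\kappa^n\in H^n(V,\bigwedge^nT_V)$. In particular $\nu$ is a linear function on $K(V)$. If $D\in\Db(V)$ is spherical, then $\Ext^2(D,D)=0$ because $\dim V\geq4$, and so $\nu(D)=0$. By \eqref{eq:twist} we get $\nu(\Phi(E))=\nu(E)\neq0$. As $\Phi(E)$ has the same $\Ext$ groups as $E$, the theorem follows.
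\end{proof}

Next we describe some orbits of a group generated by reflections. Let $L$ be a lattice and $\Delta\subset L$ a set of roots with $s_\delta(\Delta)=\Delta$ for all $\delta\in\Delta$. Let $\Gamma$ be the group generated by these reflections, and let $\Lambda$ be the span of $\Delta$, which is an even lattice. For an isotropic vector $e\in\Lambda$ put
\[
A(e)=\{a\in\Lambda\cap e^\perp : t(e,a)\in\Gamma\}.
\]
This is a subgroup of $\Lambda$ containing $e$.

\begin{lemma}\label{lem:transvection}
Let $\delta\in\Delta$ be orthogonal to $e$. If $\delta+e\in\Delta$, then $\delta\in A(e)$. If $(\delta,A(e))=\Z$, then $\delta+e\in\Delta$, and hence $\delta\in A(e)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:eichler}. For the second, choose $a\in A(e)$ with $(\delta,a)=-1$. Then $t(e,a)\delta=\delta+e$.
\end{proof}

\begin{definition}
A subgroup $\Lambda_0\subset\Lambda$ is \emph{closed} if it contains every $\delta\in\Delta$ with $(\delta,\Lambda_0)=\Z$.
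\end{definition}

The next statement combines the method of \cite{Eb} with Eichler's criterion, whose proof we take from \cite[Proposition 3.3]{GHS}. We give the details because our vectors need not lie in $\Lambda$.

\begin{proposition}\label{prop:orbit}
Suppose that $\Lambda$ contains orthogonal hyperbolic planes $U_1=\langle e_1,f_1\rangle$ and $U_2=\langle e_2,f_2\rangle$ such that:
\begin{enumerate}
\item[(i)] $e_1+f_1\in\Delta$ and $e_2,f_2\in A(e_1)$;
\item[(ii)] the only closed subgroup containing $U_1\oplus U_2$ is $\Lambda$.
\end{enumerate}
Let $v,v'\in L$ satisfy $v-v'\in\Lambda$, $v^2=v'^2$ and $(v,\Lambda)=(v',\Lambda)=\Z$. Then $v'\in\Gamma v$.
\end{proposition}

\begin{proof}
The reflection in $e_1+f_1$ exchanges $e_1$ with $-f_1$ and fixes $U_1^\perp$. So $A(e_1)$ and $A(f_1)$ have the same intersection with $U_1^\perp$. In particular $\Gamma$ contains the group $\Gamma_0$ generated by
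\[
t(e_1,e_2),\quad t(e_1,f_2),\quad t(f_1,e_2),\quad t(f_1,f_2).
\]
This group fixes the orthogonal complement of the direct summand $U_1\oplus U_2$ of $L$. Identify $ae_1+bf_1+ce_2+df_2$ with $\left(\begin{smallmatrix}a&-c\\ d&b\end{smallmatrix}\right)$. The four generators then act by the elementary row and column operations, which can make any integer matrix antidiagonal. Thus $\Gamma_0$ moves any vector of $L$ into $U_1^\perp$. It changes vectors only by elements of $U_1\oplus U_2$, so it preserves every subgroup containing $U_1\oplus U_2$.

Consider the subgroups $\Lambda_0$ with $U_1\oplus U_2\subset\Lambda_0\subset\Lambda$ and $\Lambda_0\cap U_1^\perp\subset A(e_1)$. One of them is $U_1\oplus U_2$. Choose a maximal one. We claim that it is closed. Let $\delta\in\Delta$ satisfy $(\delta,\Lambda_0)=\Z$. To prove $\delta\in\Lambda_0$ we may apply $\Gamma_0$ and assume $\delta\perp U_1$. Then $(\delta,\Lambda_0\cap U_1^\perp)=\Z$, so $\delta\in A(e_1)$ by Lemma~\ref{lem:transvection}. Therefore $\Lambda_0+\Z\delta$ is again one of our subgroups, and $\delta\in\Lambda_0$ by maximality. Now (ii) gives
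\[
\Lambda\cap U_1^\perp\subset A(e_1)\cap A(f_1).
\]

Using $\Gamma_0$ again, assume $v,v'\in U_1^\perp$. Choose $a,a'\in\Lambda\cap U_1^\perp$ with $(v,a)=(v',a')=1$. Then
\[
v\ \xrightarrow{\,t(e_1,a)\,}\ v-e_1\ \xrightarrow{\,t(f_1,\,v-v')\,}\ v'-e_1\ \xrightarrow{\,t(e_1,-a')\,}\ v',
\]
where the middle step uses $v^2=v'^2$. All three transvections lie in $\Gamma$.
\end{proof}

\section{A Calabi--Yau fibration and its $K$-theory}\label{sec:example}

Fix an odd integer $n\geq3$ and put $m=(n+1)^2-1$, which is also odd. We construct a Calabi--Yau variety of dimension $2n+1$ inside a product of two varieties.

\emph{The first factor.} Let $W=\C^{n+1}$ and $\P^n=\P(W)$. Let $\widehat M\to\P^n$ be the bundle of lines in $(W^*\otimes\O(-1))\oplus\O$. We write its points as $(x,[y:w])$ with $x\in W$, $y\in W^*$ and $w\in\C$. Let $H$ be the hyperplane class of $\P^n$, and let $\xi$ be the class of the dual of the tautological line bundle. Then $-K_{\widehat M}=(n+2)\xi$. The sections of $\O(\xi)$ are spanned by $w$ and the forms $\langle y,\varphi x\rangle$ with $\varphi\in\operatorname{End}(W)$. They define a morphism onto the cone over $\P^n\times\P^n$, which contracts
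\[
P=\{y=0\}\cong\P^n
\]
and is an isomorphism elsewhere. The divisor
\[
M=\{\langle y,x\rangle=0\}
\]
is the bundle of lines in $\Omega_{\P^n}\oplus\O$. We have $-K_M=(n+1)\xi$ and
\begin{equation}\label{eq:normalP}
N_{P/\widehat M}=\O(-1)^{\oplus(n+1)},\qquad N_{P/M}=\Omega_{\P^n},\qquad \O(\xi)|_P=\O_P .
\end{equation}

\emph{The second factor.} Let $\Sigma\subset\P^1\times\P^2\times\P^1$ be a general divisor of degree $(1,2,1)$. Write $h,\ell,\tau$ for the three hyperplane classes, and $[u_0:u_1]$, $[t_0:t_1]$ for coordinates on the first and last factors. Then $\Sigma$ is a Fano threefold with $-K_\Sigma=h+\ell+\tau$. By the Lefschetz theorem its integral homology is torsion free, and $H^2(\Sigma,\Z)$ is spanned by $h,\ell,\tau$.

Let $\iota:S\to\Sigma$ be the surface $\{t_1=0\}$. It is the blow-up of $\P^2$ in four points, with exceptional curves $C_1,\dots,C_4$. The class $h=2\ell-\sum C_i$ defines a conic bundle $S\to\P^1$, and $-K_S=h+\ell$.

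\emph{The complete intersection.} In $B=\widehat M\times\Sigma$ consider the divisors
\begin{align*}
D_1&=\{t_0\langle y,x\rangle+t_1\sigma=0\}\in|\xi+\tau|,\\
D_2&=\{u_0\sigma_0+u_1\sigma_1=0\}\in|\xi+h|,\\
D_3&\in|n\xi+\ell|,
\end{align*}
where $\sigma,\sigma_0,\sigma_1\in H^0(\widehat M,\O(\xi))$ and $D_3$ are general. Put
\[
X=D_1\cap D_2\cap D_3,\qquad Y=(M\times S)\cap D_2,\qquad V=Y\cap D_3 .
\]
The divisor $D_1$ is smooth along its smooth Cartier divisor $D_1\cap\{t_1=0\}=M\times S$, and is smooth elsewhere by Bertini's theorem. The other two systems have no base points, so $X$, $Y$ and $V$ are smooth. Their dimensions are $2n+1$, $2n+1$ and $2n$. By adjunction, $\omega_X$ is trivial and $V$ is an anticanonical divisor of $Y$. The variety $V$ is also the fibre $\{t_1=0\}$ of $X\to\P^1$. We write $j:V\to X$ for the inclusion.

\begin{lemma}\label{lem:lefschetz}
The map $H_i(X,\Z)\to H_i(B,\Z)$ is an isomorphism for $i\leq 2n$. Consequently $X$ is a Calabi--Yau variety with torsion-free integral cohomology.
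\end{lemma}

\begin{proof}
The $D_i$ are not ample, so we use the form of the Lefschetz argument which allows large fibres (compare \cite[Part II, \S1.1]{GM}). Put $b=\dim B=2n+4$, and take coefficients in an arbitrary field.

For $\emptyset\neq I\subset\{1,2,3\}$ let $B_I=B\setminus\bigcup_{i\in I}D_i$. Consider the product of the contraction of $P\subset\widehat M$ with the projection of $\Sigma$ to the $|I|$ factors whose hyperplane classes occur in the $D_i$, $i\in I$. The class $\sum_{i\in I}D_i$ is the pullback of an ample class under this map. Its Stein factorization therefore restricts to a proper map $\psi:B_I\to Z$ with $Z$ affine.

The fibre square of the contraction of $P$ has dimension $2n+1$. The fibres of the projection of $\Sigma$ have dimension at most $3-|I|$; for $I=\{1,2\}$ this holds because a general $\Sigma$ contains no plane $\{u\}\times\P^2\times\{t\}$. Hence
\[
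\dim(B_I\times_ZB_I)\leq b+3-|I|.
\]
The $q$-th direct image under $\psi$ of the constant sheaf is supported where the fibres have dimension at least $q/2$. That locus has dimension at most $b+3-|I|-q$. Artin vanishing and the Leray spectral sequence give $H^i(B_I)=0$ for $i>b+3-|I|$.

By the Mayer--Vietoris spectral sequence, $H^i(B\setminus X)=0$ for $i>b+2$. By duality, $H_i(B,X)=0$ for $i<b-2=2n+2$. This holds over every field, hence over $\Z$, and the first assertion follows.

In particular $X$ is connected, $H^i(X,\O_X)=H^i(B,\O_B)=0$ for $0<i\leq2n$, and $H_i(X,\Z)$ is torsion free for $i\leq 2n$. By Poincar\'e duality, $H_i(X,\Z)$ and $H_{4n+1-i}(X,\Z)$ have isomorphic torsion subgroups. So there is no torsion in any degree.
\end{proof}

Exactly one member of the pencil $\langle\sigma_0,\sigma_1\rangle$ vanishes on $P$. It corresponds to a general point $o\in\P^1$, so the conic $Q\subset S$ over $o$ is smooth. After a change of coordinates we may assume that $o=\{u_1=0\}$ and
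\[
\sigma_0=\langle y,\varphi x\rangle,\qquad \sigma_1=w+\langle y,\varphi' x\rangle ,
\]
where $\varphi$ has distinct eigenvalues. Since $\O(\xi)$ is trivial on $P$, the divisor $D_3$ is given on $P\times\Sigma$ by a general line in $\P^2$. Let $p$ be one of the two points in which this line meets $Q$, and put
\[
P_1=P\times\{p\}\subset V.
\]

\begin{lemma}\label{lem:seed}
One has $\Ext^*_V(\O_{P_1},\O_{P_1})\cong H^*(\P^n,\C)$ as graded vector spaces, and $j_*\O_{P_1}$ is spherical.
\end{lemma}

\begin{proof}
On the copy of $\Sigma$ over a point of $P$, the equations of $X$ restrict to $t_1$, $u_1$ and the equation of the line. These are transverse at $p$. Hence $X\to\widehat M$ and $V\to M$ are \'etale along $P_1$, and the normal bundles of $P_1$ in $X$ and in $V$ are those of \eqref{eq:normalP}. Both claims follow from \eqref{eq:localglobal}.
\end{proof}

We now collect spherical objects on $V$. Let $x_0$ be an eigenvector of $\varphi$, and let $F\cong\P^n$ be the fibre of $M\to\P^n$ over $x_0$. Then $\sigma_0$ vanishes on $F$, so $F\times Q\subset Y$. Let $G\in\Db(V)$ be the derived restriction of $\O_{F\times Q}\in\Db(Y)$.

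\begin{lemma}\label{lem:sphericals}
For every line bundle $\mathcal L$ on $M\times S$, the objects $\mathcal L|_V$ and $G\otimes\mathcal L$ are spherical. In particular $V$ is connected.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:restrict} it suffices to show that $\O_Y$ and $\O_{F\times Q}$ are exceptional on $Y$. For $\O_Y$ this follows from $H^*(M,\O(-\xi))=0$.

Let $M'\subset M\times\P^1$ be the smooth divisor $\{u_0\sigma_0+u_1\sigma_1=0\}$. The map $Y\to M'$ is a base change of the conic bundle $S\to\P^1$. So pullback along it is fully faithful, and it takes $\O_{F\times\{o\}}$ to $\O_{F\times Q}$.

The normal bundle of $F\times\{o\}$ in $M'$ is the kernel of the map $\O_F^{\oplus(n+1)}\to\O_F(1)$ given by the derivative of the equation. Let $\zeta$ be the eigenvalue of $x_0$. On $M$ we have $\sigma_0=\langle y,(\varphi-\zeta)x\rangle$. The components of the map are thus $\sigma_1$ and the forms $\langle y,(\varphi-\zeta)x'\rangle$, where $x'$ runs over a basis of $W/\C x_0$. Since $\varphi-\zeta$ is invertible on $W/\C x_0$, they form a basis of $H^0(F,\O_F(1))$. The normal bundle is therefore $\Omega_F(1)$. As $\Omega^q_F(q)$ has no cohomology for $1\leq q\leq n$, the sheaf $\O_{F\times\{o\}}$ is exceptional by \eqref{eq:localglobal}.
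\end{proof}

The Euler form $(z,z')=\chi(z,z')$ on $K(V)$ is symmetric, because $\dim V$ is even and $\omega_V$ is trivial. From now on we use the notation of Section~\ref{sec:twists} with the following choices:
\begin{itemize}
\item $L=K(V)$;
\item $\Lambda$ is the span of the classes of the objects in Lemma~\ref{lem:sphericals};
\item $\Delta$ is the set of elements of $\Lambda$ which are classes of spherical objects.
\end{itemize}
By \eqref{eq:twist}, $\Delta$ is preserved by its own reflections, and every element of $\Gamma$ is induced by a composition of spherical twists. Both $\Lambda$ and $\Delta$ are preserved by tensoring with line bundles from $M\times S$. Since $K(M)$ and $K(S)$ are spanned by line bundles, $\Lambda$ contains the restriction of every class $\eta\boxtimes z$ with $\eta\in K(M)$ and $z\in K(S)$. We omit this restriction from the notation, and we put $g=[G]$.

\begin{lemma}\label{lem:euler}
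For $z\in K(S)$ and $D\in\operatorname{Pic}(S)$ one has
\begin{align}
\chi(V,\O\boxtimes z)&=\chi(S,z)+\chi(S,z^\vee),\label{eq:chi0}\\
\chi(V,\O(\xi)\boxtimes z)&=(m+1)\chi(S,z)-\chi(S,z(-h)),\label{eq:chi1}\\
\chi(V,g(D))&=D\cdot h+1,\qquad \chi(V,g(D-\xi))=D\cdot h-1.\label{eq:chig}
\end{align}
In particular,
\begin{equation}\label{eq:values}
\begin{gathered}
\chi(V,\O(D))=2+D^2,\qquad \chi(V,\O(\xi-h))=1,\\
\chi(V,\O\boxtimes[\pt])=2,\qquad \chi(V,\O(\xi)\boxtimes[\pt])=m .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The divisor $V\subset Y$ is anticanonical and $\dim Y$ is odd. So Serre duality gives $\chi(V,z')=\chi(Y,z')+\chi(Y,z'^\vee)$ for $z'\in K(Y)$. Moreover
\[
\chi(Y,\O(a\xi)\boxtimes z)=\chi(M,\O(a\xi))\chi(S,z)-\chi(M,\O((a-1)\xi))\chi(S,z(-h)).
\]
For $a=-2,-1,0,1$ the number $\chi(M,\O(a\xi))$ equals $0,0,1,m+1$. This proves \eqref{eq:chi0} and \eqref{eq:chi1}.

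Put $d=D\cdot h$. The class $n\xi+\ell$ has bidegree $(n,2)$ on $F\times Q\cong\P^n\times\P^1$, so
\[
\chi(V,g(a\xi+D))=(d+1)\chi(\P^n,\O(a))-(d-1)\chi(\P^n,\O(a-n)).
\]
Taking $a=0$ and $a=-1$, and using that $n$ is odd, we get \eqref{eq:chig}. The values \eqref{eq:values} follow from Riemann--Roch on $S$.
\end{proof}

The last two lemmas of this section show that the kernel of $j_*:K(V)\to K(X)$ is large.

\begin{lemma}\label{lem:plane}
The lattice $\Lambda\cap\ker j_*$ contains a hyperbolic plane.
\end{lemma}

\begin{proof}
Let $R=\{\sum a_iC_i:\sum a_i=0\}$ be the orthogonal complement of $h$ and $\ell$ in $\operatorname{Pic}(S)$. With the negative of the intersection form, it is the root lattice $A_3$. For $\alpha=\sum a_iC_i\in R$, the class $\hat\alpha=\sum a_i[\O_{C_i}]$ has Chern character $\alpha$.

The curve class $\iota_*\alpha$ has degree zero against $h$, $\ell$ and $\tau$, so it vanishes. As $S$ has trivial normal bundle, $\iota_*\hat\alpha=0$ in $K(\Sigma)$. The divisor $V\subset X$ is the preimage of $S\subset\Sigma$. By base change and the projection formula, $j_*$ therefore kills
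\[
\Lambda^-=\{\O\boxtimes\hat\alpha+\O(\xi)\boxtimes\hat\beta:\alpha,\beta\in R\}\subset\Lambda .
\]

We have $\hat\alpha^\vee\hat\beta=-(\alpha\cdot\beta)[\pt]$, so \eqref{eq:values} gives
\[
\Lambda^-\cong A_3\otimes\begin{pmatrix}2&m\\ m&2\end{pmatrix}.
\]
This lattice is even, of signature $(3,3)$. Its form has rank at least $3\cdot1$ modulo any odd prime. It has rank $2\cdot2$ modulo $2$, because $m$ is odd. So its discriminant group is generated by three elements, and Proposition~\ref{prop:nikulin} applies.
\end{proof}

\begin{lemma}\label{lem:congruence}
There is a class $\lambda\in\Lambda$ with $j_*\lambda=j_*[\O_{P_1}]$.
\end{lemma}

\begin{proof}
The subvariety $P\subset M$ is the zero locus of a regular section of $\Omega_{\P^n}(\xi)$. Hence $[\O_P]=\sum_q(-1)^q[\bigwedge^qT_{\P^n}(-q\xi)]$. On $\P^n$ we have $\sum_q(-1)^q[\bigwedge^qT_{\P^n}]=-(n+1)[\pt]$, since $n$ is odd. So there is $\eta\in K(M)$ with
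\begin{equation}\label{eq:classP}
[\O_P]=\eta\cdot\big(1-[\O(-\xi)]\big)-(n+1)[\O_F].
\end{equation}
By the projective bundle formula, multiplication by $\xi$ is injective on $H^{i}(M,\Q)$ for $i<2n$. Since $P$ and $F$ have codimension $n$, it follows that $\ch(\eta)\in H^{\geq2n-2}(M,\Q)$.

Let $C\subset S$ be a component of a singular conic, so that $C\cdot h=0$ and $C\cdot\ell=1$. Let $c$ and $c'$ be the classes in $K(S)$ of the line bundles of degree $-1$ on $C$ and on $Q$. Then $c(-h)=c$ and $c(-\ell)=c-[\pt]$. The curves $Q$ and $2C$ are homologous in $\Sigma$, and $\chi(c)=\chi(c')=0$, so $\iota_*c'=2\iota_*c$. Define
\[
\lambda=\eta\boxtimes c-\frac{n+1}{2}\,g(-C_1)\in\Lambda .
\]

For $z\in K(M)$, let $\theta(z)\in K(B)$ be the pushforward from $M\times S$ of
\[
(z\boxtimes c)\cdot\big(1-[\O(-n\xi-\ell)]\big).
\]
We compute three pushforwards from $V$ to $B$.
\begin{itemize}
\item The class $\eta\boxtimes c$ goes to $\theta\big(\eta\cdot(1-[\O(-\xi)])\big)$. Indeed, $V$ is cut out of $M\times S$ by divisors of classes $\xi+h$ and $n\xi+\ell$, and $c(-h)=c$.
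\item The class $g(-C_1)$ goes to $2\theta([\O_F])$. Indeed, its pushforward to $M\times S$ is $([\O_F]\boxtimes c')(1-[\O(-n\xi-\ell)])$, and $\iota_*c'=2\iota_*c$.
\item The class $[\O_{P_1}]$ goes to $\theta([\O_P])$, because $\O(\xi)|_P$ is trivial and $c-c(-\ell)=[\pt]$.
\end{itemize}
By \eqref{eq:classP}, the class $z_0=j_*([\O_{P_1}]-\lambda)\in K(X)$ pushes forward to zero in $K(B)$.

The three classes above have Chern character in $H^{\geq2n}(V,\Q)$. Hence $\ch(z_0)\operatorname{td}(X)$ is Poincar\'e dual to an element of $H_{\leq2n}(X,\Q)$. By Grothendieck--Riemann--Roch this element vanishes in the homology of $B$. Lemma~\ref{lem:lefschetz} now gives $z_0=0$.
\end{proof}

\section{Spherical objects and their classes}\label{sec:proofs}

We keep the notation of Section~\ref{sec:example}. It remains to check that $\Gamma$ is large enough.

\begin{lemma}\label{lem:large}
The set $\Delta\subset K(V)$ satisfies the hypotheses of Proposition~\ref{prop:orbit}.
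\end{lemma}

\begin{proof}
Let $h'=\ell-C_1$. Then $h'^2=0$, $h'\cdot h=1$, $C_2\cdot h'=0$ and $C_2\cdot h=1$. Put
\[
\rho_1=[\O_V],\qquad \rho_2=g,\qquad \varepsilon_i=\rho_i(h')-\rho_i\quad(i=1,2).
\]
Both $\rho_i$ and $\rho_i+\varepsilon_i$ lie in $\Delta$. Since $([\O(h')]-1)^2=0$ in $K(S)$, the form vanishes on the span of $\varepsilon_1$ and $\varepsilon_2$. It follows that $(\rho_i,\varepsilon_i)=0$, and $\rho_i\in A(\varepsilon_i)$ by Lemma~\ref{lem:transvection}. From \eqref{eq:chig} we get
\[
(\rho_1,\rho_2)=1,\qquad(\rho_1,\varepsilon_2)=1,\qquad(\varepsilon_1,\rho_2)=-1 .
\]
Therefore
\[
e_1=\varepsilon_2,\quad f_1=\rho_1-\varepsilon_2,\qquad e_2=-\varepsilon_1,\quad f_2=\rho_2+\varepsilon_1-\varepsilon_2
\]
span two orthogonal hyperbolic planes, and $e_1+f_1=\rho_1\in\Delta$. To prove (i) it is enough to show that $\varepsilon_1\in A(\varepsilon_2)$.

By \eqref{eq:values}, the class $\delta=[\O_V]-[\O_V(-C_2)]$ is the reflection of $[\O_V]$ in $[\O_V(-C_2)]$. So $\delta$ and $\delta'=\delta(\xi)$ lie in $\Delta$. Both are unchanged by tensoring with $\O(h')$, so both are orthogonal to $\varepsilon_1$ and $\varepsilon_2$. We have $(1-[\O(C_2)])(1-[\O(-C_2)])=[\pt]$ in $K(S)$, and Lemma~\ref{lem:euler} gives
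\[
(\delta,\rho_1)=1,\qquad(\delta,\rho_2)=(\delta',\rho_2)=-1,\qquad(\delta,\delta')=m .
\]
We now apply Lemma~\ref{lem:transvection} repeatedly. The pairing with $\rho_1\in A(\varepsilon_1)$ shows that $\delta+\varepsilon_1\in\Delta$. The pairings with $\rho_2\in A(\varepsilon_2)$ show that $\delta,\delta'\in A(\varepsilon_2)$. Finally, the root $\delta+\varepsilon_1$ is orthogonal to $\varepsilon_2$, and
\[
(\delta+\varepsilon_1,\rho_2)=-2,\qquad(\delta+\varepsilon_1,\delta')=m .
\]
As $m$ is odd, $\delta+\varepsilon_1\in A(\varepsilon_2)$. Hence $\varepsilon_1\in A(\varepsilon_2)$, which proves (i).

For (ii), let $\Lambda_0$ be a closed subgroup containing $[\O_V]$. If it contains the class of a line bundle $\mathcal L$ from $M\times S$, then it contains $[\mathcal L(\pm D)]$ for every $D\in\operatorname{Pic}(M\times S)$ with $\chi(V,\O(D))=1$. By \eqref{eq:values} this applies to $\xi-h$ and to the $(-1)$-curves of $S$, which generate $\operatorname{Pic}(S)$. So $\Lambda_0$ contains all line bundles in $\Z\xi\oplus\operatorname{Pic}(S)$.

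The class $H$ is trivial on $F$, so $([\mathcal L(aH)],[G\otimes\mathcal L])=\chi(V,g)=1$ for every $a\in\Z$. Thus $[\mathcal L]\in\Lambda_0$ implies first $[G\otimes\mathcal L]\in\Lambda_0$ and then $[\mathcal L(aH)]\in\Lambda_0$. It follows that $\Lambda_0$ contains all the generators of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
Write $N=2n+1$ with $n\geq3$ odd, and let $X$ be as above. Put $v=[\O_{P_1}]\in K(V)$, and take $\lambda$ as in Lemma~\ref{lem:congruence}. The class
\[
\mu=\lambda\cdot\big(1-[\O(-H)]\big)^n
\]
lies in $\Lambda$. Since $H$ extends to $X$ and restricts to the hyperplane class of $P_1$, the projection formula gives $j_*\mu=[\pt]$.

By Lemma~\ref{lem:plane} there is a hyperbolic plane $U=\langle e,f\rangle$ in $\Lambda\cap\ker j_*$. Let $v_0$ be the component of $v-\lambda+k\mu$ in the summand $U^\perp$ of $K(V)=U\oplus U^\perp$. Then $v_0-v\in\Lambda$ and $j_*v_0=k[\pt]$. As $\Lambda$ is even, $v^2-v_0^2=2r$ for some integer $r$. Put
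\[
v'=v_0+e+rf .
\]
Then $v'-v\in\Lambda$, $v'^2=v^2$ and $j_*v'=k[\pt]$. Moreover $(v',f)=1$ and $(v,[\O_V])=1$.

By Proposition~\ref{prop:orbit} and Lemma~\ref{lem:large}, some composition $\Phi$ of spherical twists of $\Db(V)$ takes $v$ to $v'$. By Lemma~\ref{lem:seed} and Theorem~\ref{intro:fibre}, the object $j_*\Phi(\O_{P_1})$ is spherical. Its class in $K(X)$ is $k[\pt]$. By Lemma~\ref{lem:lefschetz} the same equality holds in $\Ktop(X)$.
\end{proof}

\begin{remark}\label{rem:three}
For $N=3$ the fibre $V$ would be a K3 surface, and a spherical object $E$ on $V$ never has $j_*[E]=0$. Indeed, its Hilbert polynomial with respect to a polarization of $X$ would vanish. Then $E$ would have rank zero, and $c_1(E)$ would be a class of square $-2$ orthogonal to an ample class. This is impossible, since such a class or its negative is effective.
\end{remark}

We turn to the other odd dimensions. The next proposition is an application of known facts about semicharacteristics, due to Atiyah \cite{At} and, in algebraic form, to G.~Kempf \cite{Ke} and C.~Sorger \cite{So}. We include the passage from bundles to complexes.

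\begin{proposition}\label{prop:obstruction}
Let $X$ be a Calabi--Yau variety of dimension $N=4d+1$. Then every spherical object has nonzero class in $\Ktop(X)$.
\end{proposition}

\begin{proof}
For $E\in\Db(X)$ let $q(E)\in\Z/2$ be the parity of $\sum_{i\text{ even}}\dim\Ext^i(E,E)$. A spherical object has $q(E)=1$. We show that $q(E)=0$ whenever the class of $E$ vanishes in $\Ktop(X)$.

Represent $E$ by a bounded complex $E^\bullet$ of vector bundles. Filter the Dolbeault algebra of $\mathcal Hom^\bullet(E^\bullet,E^\bullet)$ by the degree in $\mathcal Hom^\bullet$. This gives a multiplicative spectral sequence $(\mathsf E_r,d_r)$ with
\[
\mathsf E_1^{a,b}=H^b(X,\mathcal Hom^a(E^\bullet,E^\bullet))\Longrightarrow\Ext^{a+b}(E,E).
\]
Write $\mathsf E^i_r$ for the part of total degree $i$. Composition, the supertrace and integration against a holomorphic volume form give graded symmetric pairings $\mathsf E_r^i\times\mathsf E_r^{N-i}\to\C$ satisfying
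\[
\langle d_r\alpha,\beta\rangle+(-1)^{\deg\alpha}\langle\alpha,d_r\beta\rangle=0 .
\]
They are perfect for $r=1$ by Serre duality, and hence for all $r$.

The form $\langle d_r\alpha,\beta\rangle$ on $\mathsf E_r^{2d}$ is skew, so $d_r:\mathsf E_r^{2d}\to\mathsf E_r^{2d+1}$ has even rank. Therefore the parity of
\[
\sum_{i\leq2d}\dim\mathsf E^i_r=\sum_{i\text{ even}}\dim\mathsf E^i_r
\]
does not depend on $r$. Let $E^+$ and $E^-$ be the sums of the even and of the odd terms of $E^\bullet$. Comparing $r=1$ with $r=\infty$ and using Serre duality, we find
\[
q(E)=q(E^+)+q(E^-)+\chi(E^+,E^-)\pmod 2 .
\]

Suppose that the class of $E$ vanishes in $\Ktop(X)$. After adding an acyclic complex of trivial bundles, we may assume that $E^+$ and $E^-$ are isomorphic as smooth bundles. Then $\chi(E^+,E^-)=\chi(E^+,E^+)=0$.

Choose a K\"ahler metric on $X$ and Hermitian metrics on $E^\pm$, and give $X$ the spin structure defined by the trivial square root of $\omega_X$. Consider the Dirac operator twisted by the real bundle of Hermitian endomorphisms of $E^\pm$. Its space of positive harmonic spinors is $\bigoplus_{i\text{ even}}H^i(X,\mathcal End\,E^\pm)$. On a closed spin manifold of real dimension $8d+2$, the parity of the complex dimension of this space depends only on the isomorphism class of the real twisting bundle \cite{At,AS}. Hence $q(E^+)=q(E^-)$, and $q(E)=0$.
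\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:sharp}]
If $N$ is even, then a spherical object has $\chi(E,E)=2$, so its class is nonzero. If $N\equiv1\pmod4$, apply Proposition~\ref{prop:obstruction}. The remaining dimensions other than $3$ are covered by Theorem~\ref{intro:main}.
\end{proof}

\end{document}
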